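\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\Flow}{\mathrm{MaxHSP}}
\newcommand{\Cut}{\mathrm{MinHypCut}}

\title{Optimal Embeddings of Diversities and the\\ Flow-Cut Gap of Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bryant and Tupper showed that the gap between cuts and multicommodity Steiner packings in a hypergraph is governed by the distortion of embedding diversities into $\ell_1$. They later asked how large this distortion can be on $n$ points. We show that the answer is $\Theta(\sqrt n)$; the previous upper bound was $n$. More generally, with $n$ terminals, hyperedges of size at most $r$ and demand sets of size at most $k$, the worst flow-cut gap is $\Theta(\min\{\sqrt n,\ s\log n/\log s\})$, where $s=\min\{r,k\}$. The optimal order of distortion can be attained in dimension $\cO(\sqrt n\log^2 n)$.
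\end{abstract}

\section{Introduction}

Linial, London and Rabinovich \cite{LLR} explained the gap between cuts and multicommodity flows in a graph in two steps. The gap is bounded by the distortion needed to embed a metric into $\ell_1$, and by Bourgain's theorem \cite{Bourgain} this distortion is $\cO(\log n)$. Bryant and Tupper \cite{BT14} carried the first step over to hypergraphs, replacing metrics by {\em diversities} \cite{BT12}, which assign a value to every finite set of points. Here we supply the second step, and so determine the worst-case gap up to a constant factor.

An instance of the flow problem consists of a finite set $V$, capacities $C_A\ge0$ and demands $D_S\ge0$, both indexed by the subsets of $V$ with at least two elements. The sets of positive capacity are the {\em hyperedges}, those of positive demand are the {\em demand sets}, and the elements of demand sets are the {\em terminals}. A flow of value $f$ gives each demand set $S$ a non-negative combination, of total weight $fD_S$, of connected sub-hypergraphs containing $S$. The total weight using a hyperedge must not exceed its capacity. Following \cite{BT14}, we write $\Flow(V,C,D)$ for the largest value of a flow.

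A set $U$ {\em cuts} $A$ if $A\cap U$ and $A\setminus U$ are both non-empty. Let $\partial U$ be the family of sets cut by $U$, and put
\[
\Cut(V,C,D)=\min_{U\subseteq V}\frac{\sum_{A\in\partial U}C_A}{\sum_{S\in\partial U}D_S},
\qquad
\gamma(V,C,D)=\frac{\Cut(V,C,D)}{\Flow(V,C,D)}\ge1 .
\]
Minima of ratios are always taken over non-zero denominators. To avoid degenerate cases, we assume that there is a demand set and that each demand set lies in one component of the hypergraph. Our main result is the following.

\begin{thm}\label{thm:gap}
Let $n,r,k\ge2$ be integers and let $s=\min\{r,k\}$. Over all instances with at most $n$ terminals, hyperedges of size at most $r$ and demand sets of size at most $k$, the supremum of $\gamma(V,C,D)$ is
\[
\Theta\left(\min\left\{\sqrt n,\ \frac{s\log n}{\log s}\right\}\right).
\]
The lower bound holds for instances with at most $n$ vertices in all.
\end{thm}

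All implied constants in this paper are absolute. For $r=k=2$ the theorem is the classical $\Theta(\log n)$ bound \cite{LR,LLR}. With no restriction on sizes it gives $\Theta(\sqrt n)$, and the geometric form of this case solves the open problem posed in \cite{BT17}.

\begin{thm}\label{thm:embed}
Every diversity on $n$ points embeds into $\ell_1$ with distortion $\cO(\sqrt n)$. For every $n\ge4$, some diversity on at most $n$ points requires distortion at least $\lfloor\sqrt n\rfloor/2$.
\end{thm}

We can also control the dimension. Bryant and Tupper \cite[Section 4]{BT14} showed that embedding into $\ell_1^m$ can require distortion $(n-1)/m$. Combined with Theorem~\ref{thm:embed}, this gives a lower bound of $\Omega(\sqrt n+n/m)$. We match it except for a factor $\log^2n$ in the second term, which we do not know how to remove.

\begin{thm}\label{thm:dim}
For all $n\ge2$ and $m\ge1$, every diversity on $n$ points embeds into $\ell_1^m$ with distortion $\cO(\sqrt n+n\log^2n/m)$.
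\end{thm}

The bounds on distortion in \cite{BT14} were $\cO(n\log^2n)$ and $\Omega(\log n)$. An argument of Wu, recorded in \cite{BT17}, lowered the first to $n$, and Jozefiak and Shepherd \cite{JS} report this as the best known general bound. For bounded sizes, a gap of $\cO(r\log|V|)$ follows from \cite{BT17}, and a gap of $\cO(k\log|V|)$ follows from the embedding of diameter diversities in \cite{JS}. A footnote in \cite{JS} also reports an explicit family, due to Kline, that appears to refute a conjecture made there on polylogarithmic distortion. We have not seen that family, and it may overlap with our lower bounds. Square-root bounds are familiar from the approximation of submodular and subadditive functions \cite{GHIM,Sketch,Devanur}, where the general upper bounds carry logarithmic factors. A diversity is subadditive only on intersecting sets, and we must handle its underlying metric at all scales at once. Our results concern existence, and we make no claims about running time.

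In Section 2 we bound the diversity of a set by a sum of packing radii. In Section 3 we construct two $\ell_1$ diversities that detect these radii, one for small subsets and one for large subsets. Section 4 combines them to prove Theorems~\ref{thm:embed} and \ref{thm:dim}, and Section 5 returns to flows and proves Theorem~\ref{thm:gap}.

\section{Diversities}

\subsection{Definitions and examples}

A {\em diversity} on a finite set $V$ is a function $\delta:2^V\to\R_{\ge0}$ that vanishes on sets with at most one element, is monotone, and satisfies
\[
\delta(A\cup B)\le\delta(A)+\delta(B)\qquad\text{whenever }A\cap B\neq\emptyset .
\]
These axioms are equivalent to those of \cite{BT14}. As there, we allow $\delta$ to vanish on larger sets, so the {\em induced metric} $d(x,y)=\delta(\{x,y\})$ may vanish on distinct points. Inequalities between diversities are meant for all subsets.

Non-negative combinations and pointwise maxima of diversities are diversities. A non-negative, monotone, subadditive set function becomes a diversity when its values on sets of size at most one are reset to zero, because a singleton that meets a set is contained in it.

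For $f:V\to\R$ let $\delta_f(A)=\max_Af-\min_Af$, with $\delta_f(\emptyset)=0$. When $f$ is the indicator of $U$, this is the {\em cut diversity} $\delta_U$. By an {\em $\ell_1$ diversity} we mean a finite sum $\mu=\delta_{f_1}+\dots+\delta_{f_m}$. Taking level sets shows that these are exactly the non-negative combinations of cut diversities. A diversity $\delta$ {\em embeds into $\ell_1^m$ with distortion $K$} if such a sum satisfies $\mu\le\delta\le K\mu$. If $f$ is $1$-Lipschitz for $d$, then
\begin{equation}\label{eq:lip}
\delta_f(A)\le\diam(A)\le\delta(A).
\end{equation}
We write $t_+=\max\{t,0\}$, and $\log$ is the natural logarithm.

\subsection{Packing radii}

For $B\subseteq V$ with $|B|\ge2$, and for $A\subseteq V$ and $2\le j\le|A|$, define
\[
\rho(B)=\min_{S\subseteq B,\ |S|\ge2}\frac{\delta(S)}{|S|},
\qquad
\rho_j(A)=\max_{B\subseteq A,\ |B|=j}\rho(B).
\]
Distinct points of $B$ are at distance at least $2\rho(B)$. The quantity $\rho_j(A)$ is non-increasing in $j$ and non-decreasing in $A$.

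The next two lemmas adapt to diversities the greedy method of Klein and Ravi \cite{KR} for node-weighted Steiner trees, and its dual analysis by Guha et al.\ \cite{GMNS}.

\begin{lem}\label{lem:greedy}
For all $A\subseteq V$ we have $\delta(A)\le2\sum_{j=2}^{|A|}\rho_j(A)$.
\end{lem}
\begin{proof}
We use induction on $|A|$, the case $|A|\le1$ being trivial. Choose $S\subseteq A$ attaining $\rho(A)$, and obtain $A'$ from $A$ by deleting all but one of the points of $S$. Then $\delta(A)\le\delta(A')+\delta(S)$ and
\[
\delta(S)=|S|\,\rho_{|A|}(A)\le2(|S|-1)\rho_{|A|}(A)\le2\sum_{j=|A'|+1}^{|A|}\rho_j(A).
\]
Now apply the inductive hypothesis to $A'$ and use $\rho_j(A')\le\rho_j(A)$.
\end{proof}

\begin{lem}\label{lem:pack}
Let $B\subseteq V$ with $|B|\ge2$. For each $b\in B$ let $f_b:V\to\R$ be $1$-Lipschitz, with $0\le f_b(v)\le(\rho(B)-d(b,v))_+$ for all $v$. Then $\sum_{b\in B}\delta_{f_b}\le\delta$.
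\end{lem}
\begin{proof}
Let $A\subseteq V$ be non-empty and put $S=\{b\in B:d(b,A)<\rho(B)\}$. For $b\notin S$ the function $f_b$ vanishes on $A$, so \eqref{eq:lip} settles the case $|S|\le1$. If $|S|\ge2$, we attach each point of $S$ to a nearest point of $A$ and get
\[
|S|\,\rho(B)\le\delta(S)\le\delta(A\cup S)\le\delta(A)+\sum_{b\in S}d(b,A).
\]
Hence $\sum_{b\in B}\delta_{f_b}(A)\le\sum_{b\in S}(\rho(B)-d(b,A))\le\delta(A)$.
\end{proof}

\section{Dominated $\ell_1$ diversities}

Throughout this section $\delta$ is a diversity on $V$, and $X\subseteq V$ is a set of $n\ge2$ terminals. We look for $\ell_1$ diversities that are at most $\delta$ on all subsets of $V$ and are large on subsets of $X$.

\subsection{Small subsets}

The first construction is Bourgain's distance to a random set \cite{Bourgain}. Applied to $j$ separated points rather than two, it gains a factor of order $\log j$.

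\begin{prop}\label{prop:small}
There is a random $1$-Lipschitz function $F:V\to\R$, drawn from a finite family, such that every $B\subseteq X$ with $|B|=j\ge2$ satisfies
\[
\E\min\{\delta_F(B),\rho(B)\}\ge\frac{\log j}{7\log n}\,\rho(B).
\]
\end{prop}
\begin{proof}
Draw $\lambda$ from $[1/n,1]$ with density $1/(\lambda\log n)$. Given $\lambda$, put each point of $X$ in $Z$ independently with probability $1-e^{-\lambda}$. Let $F(v)=d(v,Z)$, with $F=0$ if $Z$ is empty.

Fix $0<t<\rho(B)$. The $j$ balls $\{x\in X:d(b,x)\le t\}$, $b\in B$, are non-empty and disjoint. Choose a smallest one and let $q$ be its size, so that $jq\le n$. With probability $\log j/\log n$ we have $1/(jq)\le\lambda\le1/q$. For any such $\lambda$, the probability that $Z$ misses the chosen ball and meets another is at least
\[
e^{-\lambda q}\bigl(1-e^{-\lambda(j-1)q}\bigr)\ge e^{-1}(1-e^{-1/2})>\tfrac17 .
\]
In that event $\min_BF\le t<\max_BF$. The set of $t\in(0,\rho(B))$ satisfying these inequalities has length at most $\min\{\delta_F(B),\rho(B)\}$, so integrating over $t$ gives the result.
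\end{proof}

Thus $\mu_1=\E\,\delta_F$ is an $\ell_1$ diversity with $\mu_1\le\delta$, and by monotonicity
\begin{equation}\label{eq:small}
\rho_j(A)\le\frac{7\log n}{\log j}\,\mu_1(A)\qquad(A\subseteq X,\ 2\le j\le|A|).
\end{equation}

\subsection{Large subsets}

Lemma~\ref{lem:pack} provides a good $\ell_1$ diversity for each set $B$ separately. To combine them, we first show that they can all be built from only $\cO(n)$ functions on $X$, however many scales the metric has.

We use a hierarchy of nets, as in \cite{HM}. Choose sets $N_i\subseteq X$, $i\in\mathbb Z$, such that $N_{i+1}\subseteq N_i$, distinct points of $N_i$ are at distance at least $2^i$, and every point of $X$ is at distance less than $2^i$ from $N_i$. To do so, take one fixed point for all large $i$ and, working downwards, extend $N_{i+1}$ to a maximal $2^i$-separated set. For $x\in N_i$ define $g_{x,i}:V\to[0,1]$ by
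\[
g_{x,i}(v)=\min\bigl\{1,\ (2-2^{-i}d(x,v))_+\bigr\}.
\]

\begin{lem}\label{lem:count}
The functions $g_{x,i}$, for $i\in\mathbb Z$ and $x\in N_i$, have at most $8n$ distinct restrictions to $X$.
\end{lem}
\begin{proof}
Let $M_i$ be the set of $x\in N_{i+1}$ for which some $y\in X$ satisfies $2^i<d(x,y)<2^{i+2}$. If $x\in N_{i+1}\setminus M_i$, then $g_{x,i}$ and $g_{x,i+1}$ agree on $X$. The number of restrictions is therefore at most $n+\sum_i|M_i|$.

For $x\in M_i\cap N_{i+4}$, take such a $y$ and choose $x'\in N_i$ with $d(y,x')<2^i$. Then $0<d(x,x')<5\cdot2^i$. Since points of $N_{i+4}$ are at least $16\cdot2^i$ apart, we have $x'\notin N_{i+4}$, and the map $x\mapsto x'$ is injective. Hence
\[
|M_i|\le|N_{i+1}\setminus N_{i+4}|+|N_i\setminus N_{i+4}|.
\]
A point is counted in the first term for at most three values of $i$, and in the second for at most four. So $\sum_i|M_i|\le7n$.
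\end{proof}

We now weight these functions by maximizing the product of the weights. This is the proportional fairness rule \cite{Kelly}. Its role here is like that of the maximum-volume ellipsoid in \cite{GHIM}.

\begin{prop}\label{prop:large}
There are a family $\cG$ of at most $8n$ functions on $X$, weights $p_g>0$ for $g\in\cG$, and an $\ell_1$ diversity $\mu_2\le\delta$ on $V$ with the following properties.
\begin{enumerate}
\item[(i)] On subsets of $X$ we have $\mu_2=\sum_{g\in\cG}p_g\delta_g$.
\item[(ii)] For every $B\subseteq X$ with $|B|\ge2$ and $\rho(B)>0$, there are functions $g_b\in\cG$, $b\in B$, such that $g_b(b)=1$, $g_b$ vanishes on $B\setminus\{b\}$, and
\[
\sum_{b\in B}\frac1{p_{g_b}}\le\frac{48n}{\rho(B)}.
\]
\end{enumerate}
\end{prop}
\begin{proof}
If no set $B$ is as in (ii), take $\cG=\emptyset$ and $\mu_2=0$. Otherwise, for each such $B$ choose the integer $i=i(B)$ with $3\cdot2^i\le\rho(B)<6\cdot2^i$. For $b\in B$ choose $x_b\in N_i$ with $d(b,x_b)<2^i$. The function $f_b=2^ig_{x_b,i}$ is $1$-Lipschitz, and
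\[
0\le f_b(v)\le(2^{i+1}-d(x_b,v))_+\le(\rho(B)-d(b,v))_+ .
\]
By Lemma~\ref{lem:pack}, the $\ell_1$ diversity $\nu^B=\sum_{b\in B}\delta_{f_b}$ satisfies $\nu^B\le\delta$. Let $g_b$ be the restriction of $g_{x_b,i}$ to $X$. It equals $1$ at $b$, and the display shows that it vanishes on $B\setminus\{b\}$. In particular the $g_b$, $b\in B$, are distinct.

Let $\cG$ consist of all the functions $g_b$ obtained as $B$ varies. Lemma~\ref{lem:count} gives $|\cG|\le8n$. Let $q^B\in\R^{\cG}$ have the entry $2^{i(B)}$ at each $g_b$, $b\in B$, and zeros elsewhere. Then $\nu^B=\sum_gq^B_g\delta_g$ on subsets of $X$.

Choose a convex combination $p=\sum_B\theta_Bq^B$ maximizing $\prod_gp_g$, and put $\mu_2=\sum_B\theta_B\nu^B$. Then $\mu_2\le\delta$ and (i) holds. All entries of $p$ are positive, since this is true of the average of the $q^B$. The derivative of $\sum_g\log p_g$ in the direction $q^B-p$ is at most zero, so
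\[
2^{i(B)}\sum_{b\in B}\frac1{p_{g_b}}=\sum_{g\in\cG}\frac{q^B_g}{p_g}\le|\cG|\le8n .
\]
As $2^{i(B)}>\rho(B)/6$, this proves (ii).
\end{proof}

For $B$ as in (ii), the Cauchy--Schwarz inequality gives $\mu_2(B)\ge\sum_{b\in B}p_{g_b}\ge|B|^2\rho(B)/(48n)$. Therefore
\begin{equation}\label{eq:large}
\rho_j(A)\le\frac{48n}{j^2}\,\mu_2(A)\qquad(A\subseteq X,\ 2\le j\le|A|).
\end{equation}

\section{Optimal-distortion embedding of diversities}

\subsection{Upper bounds}

The estimates \eqref{eq:small} and \eqref{eq:large} have comparable coefficients at $j=\sqrt n$, so we switch from one to the other there. We use the standard estimate $\sum_{j=2}^k1/\log j=\cO(k/\log k)$.

\begin{thm}\label{thm:terminal}
Let $\delta$ be a diversity on $V$ and let $X\subseteq V$ have $n\ge2$ elements. There is an $\ell_1$ diversity $\mu\le\delta$ on $V$ such that, for every $k\ge2$ and every $A\subseteq X$ with $|A|\le k$,
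\[
\delta(A)\le\cO\left(\min\left\{\sqrt n,\ \frac{k\log n}{\log k}\right\}\right)\mu(A).
\]
\end{thm}
\begin{proof}
Take $\mu=(\mu_1+\mu_2)/2$. The bound involving $k$ follows from Lemma~\ref{lem:greedy} and \eqref{eq:small}. Using \eqref{eq:large} instead for $j>\lceil\sqrt n\rceil$ gives
\[
\delta(A)\le\sum_{j=2}^{\lceil\sqrt n\rceil}\frac{14\log n}{\log j}\,\mu_1(A)+\sum_{j>\lceil\sqrt n\rceil}\frac{96n}{j^2}\,\mu_2(A)\le\cO(\sqrt n)\,\mu(A).\qedhere
\]
\end{proof}

The case $X=V$ is the upper bound of Theorem~\ref{thm:embed}. To reduce the dimension we sample from the two constructions. We use the following Chernoff bounds: a sum of independent $[0,1]$-valued variables with mean $M$ is less than $M/2$ with probability at most $e^{-M/8}$, and exceeds $2M$ with probability at most $e^{-M/3}$.

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Take $X=V$. Matou\v sek \cite{Matousek} proved that every $n$-point metric embeds into the line with distortion $\cO(n)$. So there is a function $f$ with $d(x,y)\le|f(x)-f(y)|\le\cO(n)\,d(x,y)$. Listing a set $A$ as $a_1,a_2,\dots$ in increasing order of $f$, we obtain
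\[
\delta(A)\le\sum_id(a_i,a_{i+1})\le\delta_f(A)\le\cO(n)\,\delta(A).
\]
This proves the theorem when $m=\cO(\log^2n)$. It remains to find, for each integer $J\ge2$, an embedding with dimension $\cO(J\log^2n)$ and distortion $\cO(\sqrt n+n/J)$. Put $h=\lceil J\log n\rceil$ and $L=\lceil cJ\log^2n\rceil$, where $c$ is a large absolute constant. Note that $L/h\ge(c/2)\log n$. We use two groups of $L$ coordinates.

\smallskip\noindent{\em Small subsets.}
Let $\eta_1\le\delta$ be the average of $\delta_F$ over $L$ independent copies of the function in Proposition~\ref{prop:small}. For a set $B$ of size $j\ge2$, the inequality $\eta_1(B)\ge\rho(B)\log j/(14\log n)$ fails with probability at most $\exp(-L\log2/(56\log n))\le n^{-2J}$. By a union bound, we can choose the copies so that it holds for all $B$ with $2\le|B|\le J$. Since $\rho_j(A)\le\rho_J(A)$ for $j\ge J$,
\begin{equation}\label{eq:eta1}
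\sum_{2\le j\le\min\{|A|,\lceil\sqrt n\rceil\}}\rho_j(A)
\le\cO\Bigl(\sqrt n+\frac{\sqrt n\log n}{\log J}\Bigr)\eta_1(A)
\le\cO\Bigl(\sqrt n+\frac nJ\Bigr)\eta_1(A).
\end{equation}
For the last step, consider the cases $J\ge n^{1/4}$ and $J<n^{1/4}$ separately.

\smallskip\noindent{\em Large subsets.}
With $\cG$ and $p$ from Proposition~\ref{prop:large}, let $\Phi=\sum_g\xi_gp_g\,g$. Here the $\xi_g$ are independent, equal to $1$ and to $-1$ with probability $1/(2h)$ each, and zero otherwise. Take independent copies $\Phi_1,\dots,\Phi_L$ and put $\eta_2=\frac h{2L}\sum_{l=1}^L\delta_{\Phi_l}$. Except with probability $8ne^{-L/(3h)}$, every $g$ has a non-zero coefficient in at most $2L/h$ copies, and then $\eta_2\le\sum_gp_g\delta_g\le\delta$.

For $1\le u\le h$, a {\em test of size $u$} consists of points $b_0,\dots,b_u$ and functions $g_1,\dots,g_u\in\cG$ such that $g_i$ equals $1$ at $b_i$ and $0$ at the other $u$ points. We say that $\Phi$ passes the test if $|\Phi(b_i)-\Phi(b_0)|\ge p_{g_i}$ for some $i\ge1$. Condition on the coefficients of all functions other than $g_1,\dots,g_u$. Then $\Phi(b_i)-\Phi(b_0)$ is a constant plus $\xi_{g_i}p_{g_i}$, so one of the two non-zero values of $\xi_{g_i}$ ensures a pass. Thus $\Phi$ passes with probability at least $1-(1-\frac1{2h})^u\ge\frac u{4h}$.

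It follows that at least $Lu/(8h)$ copies pass, except with probability $e^{-Lu/(32h)}$. There are at most $n^{u+1}(8n)^u\le n^{6u}$ tests of size $u$. For large $c$ we can therefore choose the copies so that $\eta_2\le\delta$ and every test satisfies
\[
\eta_2(\{b_0,\dots,b_u\})\ge\frac u{16}\min_ip_{g_i}.
\]

Now let $|B|=j\ge2$ and $\rho(B)>0$. By Proposition~\ref{prop:large}(ii), at least $\lceil j/2\rceil$ points $b\in B$ have $p_{g_b}\ge j\rho(B)/(96n)$. Form a test from $u=\min\{\lceil j/2\rceil,h\}<j$ of them and one further point $b_0\in B$. This gives $\eta_2(B)\ge uj\rho(B)/(1536n)$. Hence
\begin{equation}\label{eq:eta2}
\sum_{\lceil\sqrt n\rceil<j\le|A|}\rho_j(A)
\le\sum_{\lceil\sqrt n\rceil<j\le n}\cO\Bigl(\frac n{j^2}+\frac n{jh}\Bigr)\eta_2(A)
\le\cO\Bigl(\sqrt n+\frac nJ\Bigr)\eta_2(A).
\end{equation}
By Lemma~\ref{lem:greedy}, \eqref{eq:eta1} and \eqref{eq:eta2}, the diversity $(\eta_1+\eta_2)/2$ gives the required embedding in dimension $2L$.
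\end{proof}

\subsection{Lower bounds}

The lower bound comes from a square array. Like the lower bounds for subadditive functions in \cite{Sketch}, it uses a maximum of additive functions.

\begin{lem}\label{lem:grid}
For every $q\ge2$ there are a diversity $\delta$ on $q^2$ points and random $q$-element sets $S$ and $T$, with $\delta(S)=q$ and $\delta(T)=1$, such that every set $U$ satisfies
\[
\P(U\text{ cuts }T)\ge\tfrac12\,\P(U\text{ cuts }S).
\]
\end{lem}
\begin{proof}
Divide the points into rows $R_1,\dots,R_q$ of size $q$, and put $\delta(A)=\max_i|A\cap R_i|$ for $|A|\ge2$. This formula is monotone and subadditive, so it defines a diversity. Let $S$ be a uniformly random row, and let $T$ contain one point from each row, chosen uniformly and independently.

Suppose that $U$ cuts $a$ rows, so that it cuts $S$ with probability $a/q$. Reveal the point of $T$ in one row, using an uncut row if there is one. Each other cut row independently supplies a point on the opposite side of $U$ with probability at least $1/q$. If $a<q$, then $T$ is cut with probability at least $1-(1-1/q)^a\ge a/(2q)$. If $a=q$, it is cut with probability at least $1-(1-1/q)^{q-1}\ge1/2$.
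\end{proof}

If an $\ell_1$ diversity $\mu$ satisfies $\mu\le\delta\le K\mu$ for this $\delta$, then decomposing $\mu$ into cuts gives
\[
1\ge\E\,\mu(T)\ge\tfrac12\,\E\,\mu(S)\ge\frac q{2K}.
\]
Taking $q=\lfloor\sqrt n\rfloor$ completes the proof of Theorem~\ref{thm:embed}.

Our embedding uses the values of $\delta$ on large sets. It was conjectured in \cite{BT17} that distortion $\cO(\sqrt n)$ could be achieved from the induced metric alone, and an algorithmic version of this was disproved in \cite{JS} assuming $\mathrm P\ne\mathrm{NP}$. The conjecture itself also fails. Let $n\ge4$ be even, and let $\mu$ be the $\ell_1$ diversity assigned to the metric with all distances equal to one. Split the points into halves $X_1,X_2$ with $\mu(X_1)\ge\mu(X_2)$. The diversity given by $\delta(A)=\max\{1,|A\cap X_2|/2\}$ for $|A|\ge2$ induces this metric. Comparing $X_1$ with $X_2$ shows that the distortion is at least $n/4$.

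\section{Flows and cuts in hypergraphs}

The link with diversities is the pair of identities proved in \cite[Section 5]{BT14}:
\begin{equation}\label{eq:dual}
\Flow(V,C,D)=\min_\delta\frac{C\cdot\delta}{D\cdot\delta},
\qquad
\Cut(V,C,D)=\min_\mu\frac{C\cdot\mu}{D\cdot\mu}.
\end{equation}
Here $\delta$ ranges over all diversities on $V$, $\mu$ ranges over the $\ell_1$ diversities, and $C\cdot\delta=\sum_AC_A\delta(A)$.

Theorem~\ref{thm:terminal} will give the bounds in terms of $n$ and $k$. For the bound in terms of $r$ we use the random partitions of Calinescu, Karloff and Rabani \cite{CKR}. As in \cite{FRT,MN}, we charge the cost at each scale to the growth of the logarithm of the volume of a ball. The saving of $\log r$ comes from counting the pieces into which a whole hyperedge is broken.

\begin{prop}\label{prop:rank}
Let $\delta$ be a diversity on $V$ and let $X\subseteq V$ have $n\ge2$ elements. There is an $\ell_1$ diversity $\mu_3$ on $V$ such that $\mu_3(A)\ge\delta(A)/2$ for all $A\subseteq X$ and, for every $r\ge2$,
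\[
\mu_3(A)\le\frac{2r\log(n+1)}{\log(1+r/2)}\,\delta(A)\qquad\text{for all }A\subseteq V\text{ with }|A|\le r.
\]
\end{prop}
\begin{proof}
Order $X$ uniformly at random. For $t>0$ and $x\in X$, the {\em cluster} $U_{x,t}$ consists of those $v\in V$ for which $x$ is the first point of $X$ with $d(x,v)\le t$. For fixed $t$ the clusters are disjoint, have diameter at most $2t$, and cover $X$. Put
\[
\mu_3=\int_0^\infty\E\sum_{x\in X}\delta_{U_{x,t}}\,dt .
\]
The integrand vanishes for $t\ge\diam(V)$, so $\mu_3$ is an $\ell_1$ diversity.

Let $A\subseteq X$. If $t<\rho_j(A)$, then $A$ contains $j$ points in distinct clusters, so at least $j$ clusters cut $A$. The integrand at $A$ is thus at least $|\{j:\rho_j(A)>t\}|$. By Lemma~\ref{lem:greedy}, $\mu_3(A)\ge\sum_j\rho_j(A)\ge\delta(A)/2$.

Now let $A\subseteq V$ with $1\le|A|\le r$, and fix $t$. Among the closed balls of radius $t$ centred at points of $X$, suppose that $a$ contain $A$ and $b$ cut $A$. Let $Y$ count the centres of the second kind that precede all centres of the first kind. Its mean is $u=b/(a+1)$. No cluster cuts $A$ if $Y=0$, and in any case at most $\min\{r,Y+1\}$ clusters meet $A$. By concavity of the logarithm, the integrand at $A$ is therefore at most
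\[
\min\{r,2u\}\le\frac r{\log(1+r/2)}\,\log(1+u).
\]
Fix $v\in A$, let $w=\diam(A)$, and put $\psi(t)=\log(1+|\{x\in X:d(x,v)\le t\}|)$ for $t\in\R$. Then
\[
\log(1+u)=\log(1+a+b)-\log(1+a)\le\psi(t+w)-\psi(t-w).
\]
Since $\psi$ increases from $0$ to $\log(n+1)$, the integral of the right side over $\R$ is $2w\log(n+1)$. Finally, $w\le\delta(A)$.
\end{proof}

For lower bounds we take the capacities and demands to be the laws of random sets $T$ and $S$ respectively, discarding singletons. Suppose that $\alpha>0$ and that $\P(U\text{ cuts }T)\ge\alpha\,\P(U\text{ cuts }S)$ for all $U$. Then no component of the hypergraph cuts a demand set, and $\Cut(V,C,D)\ge\alpha$. By \eqref{eq:dual}, every diversity $\delta$ with $\E\,\delta(S)>0$ gives
\begin{equation}\label{eq:lower}
\gamma(V,C,D)\ge\alpha\,\frac{\E\,\delta(S)}{\E\,\delta(T)}.
\end{equation}
When the sets are small, we apply this to a hypergraph version of the expander example of \cite{LR,LLR}.

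\begin{prop}\label{prop:expander}
For all sufficiently large $n$ and all $2\le s\le n^{1/100}$, there is an instance on $n$ vertices, with hyperedges and demand sets of size at most $s$, such that $\gamma(V,C,D)=\Omega(s\log n/\log s)$.
\end{prop}
\begin{proof}
By Friedman's theorem \cite{Friedman}, and since $2\sqrt{15}<8$, for all large $n$ there is a $16$-regular multigraph $G$ on $n$ vertices whose random walk matrix has all eigenvalues but the first in $[-\frac12,\frac12]$. Put $t=\lceil\log_2s\rceil$. Choose a uniformly random vertex $v$, and let $T$ be the set of endpoints of $s$ independent $t$-step walks from $v$. Let $S$ be the set formed by $s$ independent uniformly random vertices.

\smallskip\noindent{\em Cuts.}
Let $|U|=\epsilon n$. By taking complements we may assume that $0<\epsilon\le\frac12$. Then $U$ cuts $S$ with probability at most $\min\{1,s\epsilon\}$. Let $h(v)$ be the probability that a $t$-step walk from $v$ ends in $U$. We have $\E h=\epsilon$, and the eigenvalue bound gives $\E h^2\le\epsilon^2+\epsilon(1-\epsilon)/s^2$. Let $N$ be the number of the $s$ walks that end in $U$, and put $W=N(s-N)$. Then
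\begin{align*}
\E W&=s(s-1)\,\E(h-h^2)\ge s(s-1)\,\epsilon(1-\epsilon)(1-s^{-2})\ge s^2\epsilon/8,\\
\E W^2&\le s^2\,\E N^2\le s^2(s\epsilon+s^2\,\E h^2)\le s^3\epsilon(2+s\epsilon).
\end{align*}
By the Cauchy--Schwarz inequality,
\[
\P(U\text{ cuts }T)=\P(W>0)\ge\frac{(\E W)^2}{\E W^2}\ge\frac{s\epsilon}{64(2+s\epsilon)}\ge\frac{\min\{1,s\epsilon\}}{192}.
\]
So we may take $\alpha=1/192$.

\smallskip\noindent{\em The diversity.}
Let $d_G$ be the graph metric, let $R=\frac1{24}\log_2n$, and put $\tau_b(x)=(R-d_G(b,x))_+$. Let $\delta$ be the pointwise maximum of $\sum_{b\in B}\delta_{\tau_b}$ over all vertex sets $B$ whose points are at mutual $d_G$-distance at least $3R$.

The set $T$ has $d_G$-diameter at most $2t\le4\log_2s\le R$. For each admissible $B$ it therefore meets the support of at most one $\tau_b$, and so $\delta(T)\le2t$. A ball of radius $3R$ in $G$ has at most $2\cdot16^{3R}=2\sqrt n$ vertices. With probability at least $1-s^2/\sqrt n\ge\frac12$, the $s$ samples forming $S$ are thus at mutual distance at least $3R$. In that case the choice $B=S$ shows that $\delta(S)\ge sR$. Now \eqref{eq:lower} gives $\gamma(V,C,D)\ge sR/(768t)$.
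\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $X$ be the set of terminals and let $\delta$ attain the first minimum in \eqref{eq:dual}. Suppose that an $\ell_1$ diversity $\mu$ satisfies $\mu\le K_1\delta$ on hyperedges and $\delta\le K_2\mu$ on demand sets. Then
\[
\Cut(V,C,D)\le\frac{C\cdot\mu}{D\cdot\mu}\le K_1K_2\,\Flow(V,C,D).
\]
Theorem~\ref{thm:terminal} therefore bounds the gap by $\cO(\sqrt n)$ and by $\cO(k\log n/\log k)$, and Proposition~\ref{prop:rank} bounds it by $\cO(r\log n/\log r)$. As $s$ is one of $r$ and $k$, the upper bound follows.

For the lower bound we may assume that $n$ is large, since the gap is always at least one. If $s\le n^{1/100}$, we use Proposition~\ref{prop:expander}. Otherwise $\log n/\log s<100$. Lemma~\ref{lem:grid} with $q=\min\{s,\lfloor\sqrt n\rfloor\}$, together with \eqref{eq:lower}, then gives an instance with gap at least
\[
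\frac q2=\Omega\left(\min\left\{\sqrt n,\ \frac{s\log n}{\log s}\right\}\right).\qedhere
\]
\end{proof}

\end{document}
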